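\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Dt}{\tilde D}
\newcommand{\Ct}{\tilde C}

\title{Cohen--Macaulay terminal orders on 3-folds}
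\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Kleinian ramification datum on a smooth 3-fold germ is realised by a Cohen--Macaulay maximal order, which settles the case left open by Chan and Ingalls. We then classify these orders for all Kleinian data. In the division algebra there is exactly one up to conjugacy. The existence theorem extends to centres with arbitrary terminal singularities, and more generally to ramification satisfying a purely log terminal condition.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of characteristic zero. Other base fields are discussed in Remark~\ref{rem:field}.

\section{Introduction}

The minimal model program for orders \cite{CI05}, \cite{C+} singles out the terminal orders as its local models. Their structure on surfaces is known, and Chan and Ingalls \cite{CI26} recently gave the first non-trivial examples on 3-folds. Many of these have the following kind of ramification. Let $R=k[[u,v,w]]$. A \emph{Kleinian ramification datum of index $\ell\geq 2$} consists of a Kleinian singularity $D\subset\Spec R$, a connected normal cyclic cover $\Dt\to D$ of degree $\ell$ which is \'etale away from the closed point, and a generator of its Galois group. We call the datum \emph{exceptional} if $\ell=4$ and $D$ has type $D_{2n+3}$ with $n\geq1$.

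It is proved in \cite[Section~6]{CI26} that each non-exceptional datum is realised by a deformed symbol
\begin{equation}\label{eq:symbol}
R\langle x,y\rangle/(x^\ell-a,\ y^\ell-b,\ yx-\zeta xy-r),\qquad a,b,r\in R,
\end{equation}
where $\zeta$ is a primitive $\ell$-th root of unity. Our first result, proved in Section~\ref{sec:exceptional}, removes the exception.

\begin{theorem}\label{thm:A}
Every Kleinian ramification datum of index $\ell$ is realised by a Cohen--Macaulay terminal maximal order $A$ in a division algebra of degree $\ell$. For the exceptional data, $A$ is the completion of the span of the words of even length in
\[
\frac{k\langle x,y\rangle}{(y^2-x^{4n},\ \ x^3y-\zeta x^2yx-xyx^2+\zeta yx^3)},\qquad \zeta^2=-1 .
\]
\end{theorem}

If one does not ask for a presentation, then the centre need not be smooth, and the ramification divisor need not be Kleinian or even irreducible. Below, $e_D$ is the ramification index along a prime divisor $D$, and plt stands for purely log terminal. The proof is in Section~\ref{sec:plt}.

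\begin{theorem}\label{thm:B}
Let $X$ be a normal 3-fold germ and $Q$ a central simple algebra over its function field. Suppose that there is a $\bQ$-Cartier prime divisor $H$ such that $(X,\Delta)$ is plt, where
\[
\Delta=H+\sum_{D\neq H}\Big(1-\frac1{e_D}\Big)D .
\]
Then $M_s(Q)$ contains a Cohen--Macaulay maximal order for some $s\geq1$. One can take $s=1$ if either
\begin{enumerate}
\item $K_X+\Delta$ is Cartier, or
\item $H$ is Cartier and $e_H=1$.
\end{enumerate}
\end{theorem}

Case (1) covers every terminal singularity $X$ with ramification on a Kleinian member of $|-K_X|$, and the resulting orders are terminal (Corollary~\ref{cor:terminal}).

Chan and Ingalls also ask whether a Cohen--Macaulay maximal order with Kleinian ramification is unique. They prove this in type $A_{\ell-1}$ with $\Dt$ smooth, using finiteness of the global dimension \cite[Section~8]{CI26}. In Section~\ref{sec:unique} we answer the question for all Kleinian data, by an argument which does not involve global dimension.

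\begin{theorem}\label{thm:C}
Let $Q$ be a central division algebra over the fraction field of $R$ whose ramification is a Kleinian datum. Then $Q$ contains the order $A$ of Theorem~\ref{thm:A}, and every Cohen--Macaulay maximal order in $Q$ is conjugate to $A$. More generally, the conjugacy classes of Cohen--Macaulay maximal orders in $M_s(Q)$ are as follows.
\begin{enumerate}
\item For a non-exceptional datum, the only class is that of $M_s(A)$.
\item For an exceptional datum, there are exactly $\lfloor s/2\rfloor+1$ classes. They are represented by
\[
\End_A(A^{\oplus (s-i)}\oplus P^{\oplus i}),\qquad 0\leq i\leq s/2,
\]
where $P$ is the prime ideal of $A$ over $D$.
\end{enumerate}
\end{theorem}

Thus uniqueness up to Morita equivalence fails exactly for the exceptional data, where there are two Morita classes. It also follows that these data are not realised by any algebra \eqref{eq:symbol}, as was suspected in \cite{CI26}. We do not know whether every terminal Brauer class on a 3-fold germ has a Cohen--Macaulay maximal order, nor whether $s=1$ always suffices in Theorem~\ref{thm:B}.

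\section{Background on orders and their Galois covers}\label{sec:back}

In this section, we fix conventions and recall how to remove the ramification of an order on a Galois cover. General references are \cite{AG}, \cite{Reiner}, \cite{CI05} for orders and \cite{KM} for pairs.

A \emph{3-fold germ} is the spectrum of the completed local ring of a 3-fold at a closed point. Log pairs on a germ are understood to be completions of algebraic pairs. Modules are finitely generated right modules. The terms reflexive, depth and (maximal) Cohen--Macaulay refer to the underlying module over the centre. The \emph{top} of a ring is its quotient by the Jacobson radical.

An order is maximal if and only if it is reflexive and maximal at each height one prime. Over a discrete valuation ring, an order is maximal if and only if it is hereditary with simple top. An order which is free and Azumaya in codimension one is Azumaya. If $A$ is a maximal order in $Q$, then the maximal orders in $M_s(Q)$ are the rings $\End_A E$, where $E\subset Q^s$ is a reflexive $A$-module spanning $Q^s$. A reflexive module is \emph{modifying} if its endomorphism ring is Cohen--Macaulay.

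For $\pi$ in a commutative ring $O$, let $U_e(O,\pi)$ be the ring of $e\times e$ matrices which are upper triangular modulo $\pi$. We say that an order over a discrete valuation ring with uniformiser $\pi$ is \emph{standard of index $e$} if it becomes a full matrix ring over $U_e(O,\pi)$ on passing to the completed strict henselisation $O$. In residue characteristic zero, a maximal order with ramification index $e$ is standard of index $e$; see \cite[Section~2]{CI05}.

The next two lemmas go back to Artin \cite{Artin}; see also \cite{CHI}.

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be a finite group of automorphisms of a noetherian normal domain $S\supset\bQ$. Let $C$ be a reflexive $S^\Gamma$-order which, at each height one prime, is standard of index dividing the ramification index of $S/S^\Gamma$. Then $C\otimes S$ generates a central simple algebra containing a $\Gamma$-stable reflexive $S$-order $\Ct$ which is Azumaya in codimension one and has $\Ct^\Gamma=C$. Every reflexive $C$-module is $F^\Gamma$ for some equivariant reflexive $\Ct$-module $F$.
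\end{lemma}

\begin{proof}
Let $\fq\subset S$ be a height one prime with uniformiser $\tau$, lying over $\fp$. Suppose that $C_\fp$ has index $e$ and radical $J$, and that $\fq$ has ramification index $ej$. Put $\Ct_\fq=\sum_{i\geq0}\tau^{-ij}J^iS_\fq$. Applied to $U_e$, this formula gives the matrices whose $(a,b)$ entry is a multiple of $\tau^{(a-b)j}$. They form a conjugate of the full matrix ring, which meets the original central simple algebra in $U_e$. Hence $\Ct=\bigcap_\fq\Ct_\fq$ has the stated properties. Given a reflexive $C$-module $E$, let $F$ be the reflexive hull of $E\otimes_C\Ct$. The map $E\to F^\Gamma$ is an isomorphism in codimension one, where $E$ is projective, and so is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:surface}
Suppose in addition that $S=\kappa[[x,y]]$ with $\kappa$ algebraically closed, and that $\Gamma\subset GL_2(\kappa)$. Then $C\simeq(S\otimes_\kappa\End V)^\Gamma$ for a projective representation $V$ of $\Gamma$. Every reflexive $C$-module has the form
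\[
E_W=(S\otimes_\kappa\Hom(V,W))^\Gamma
\]
for a projective representation $W$ with the same cocycle as $V$. Its rank over $S^\Gamma$ is $\dim V\dim W$.
\end{lemma}

\begin{proof}
The order $\Ct$ is free, hence Azumaya, hence isomorphic to some $M_d(S)$. The kernel of $PGL_d(S)\to PGL_d(\kappa)$ has a complete filtration whose factors are $\kappa$-vector spaces. The action of $\Gamma$ is therefore conjugate to the one induced from the closed fibre. An equivariant reflexive $\Ct$-module is projective over $\Ct*\Gamma$, so it too is determined by its closed fibre.
\end{proof}

We will twice use the following Grothendieck group. For a reflexive order $\Lambda$ on a normal 3-fold germ, let $\cG(\Lambda)$ be generated by the reflexive $\Lambda$-modules, with a relation $[F]=[F']+[F'']$ for each complex
\begin{equation}\label{eq:complex}
0\to F'\to F\to F''\to0
\end{equation}
which is split exact at all non-maximal primes of the centre. Suppose that all reflexive modules are projective at these primes. Since second syzygies are reflexive, the resolution theorem then identifies $\cG(\Lambda)$ with the Grothendieck group of all $\Lambda$-modules modulo those of finite length.

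Terminality will be checked by the following criterion. For smooth $X$ it appears in \cite[Section~6]{CI26}.

\begin{lemma}\label{lem:terminal}
Let $X$ be a terminal 3-fold germ and $D\subset X$ a Kleinian singularity with $K_X+D$ Cartier. Then $(X,D)$ is plt, and any maximal order which is unramified away from $D$ is terminal.
\end{lemma}

\begin{proof}
The pair is plt by inversion of adjunction \cite[Theorem~5.50]{KM}. Its discrepancies are integers, so it is canonical. Discrepancies are affine functions of the boundary, so $(X,(1-\frac1e)D)$ is terminal for all $e\geq1$. Now apply \cite[Remark~2.19]{C+}.
\end{proof}

\section{Terminal orders with exceptional ramification data}\label{sec:exceptional}

In this section, we obtain the missing orders from a regular algebra of dimension four. Fix $\zeta$ with $\zeta^2=-1$. In $k\langle x,y\rangle$ put $z=xy+yx$ and $p=x^2y-yx^2$, and define
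\[
T=k\langle x,y\rangle/(xy^2-y^2x,\ xp-\zeta px).
\]
This is the algebra $D(0,-\zeta)$ of Lu, Palmieri, Wu and Zhang \cite{LPWZ}. Its relations are equivalent to
\begin{gather*}
zy=yz,\qquad py=-yp,\qquad pz=\zeta zp,\\
xy=-yx+z,\qquad xz=zx+p,\qquad xp=\zeta px .
\end{gather*}
The first line defines a skew polynomial ring and the second an Ore extension of it. Thus $T$ is a domain with basis the ordered monomials in $y,z,p,x$. The element $p$ is normal, and $T/pT$ is free with basis $1,x,y,xy$ over its central subring $k[x^2,y^2,z]$.

\begin{lemma}\label{lem:centre}
Consider the elements
\[
u=z^2x^2+\zeta zpx+\tfrac{\zeta}{2}p^2,\qquad v=z^2-2yzx-(1+\zeta)yp,\qquad w=x^4 .
\]
Then $u$ and $w$ are central in $T$, the element $v$ anticommutes with $x$ and $y$, and
\begin{equation}\label{eq:p4}
u^2-4y^2uw-v^2w=-\tfrac14p^4 .
\end{equation}
\end{lemma}

\begin{proof}
We have $x^4y-yx^4=x^2p+px^2=0$. The relations also give
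\begin{align*}
xz^2&=z^2x+(1+\zeta)zp, & xzp&=\zeta zpx+p^2,\\
xyz&=-yzx+z^2-yp, & xyp&=-\zeta ypx+zp .
\end{align*}
The first two of these yield $xu=ux$, and the first, third and fourth yield $xv=-vx$. Furthermore,
\begin{align*}
uy&=z^2(yx^2+p)+\zeta zp(z-yx)+\tfrac\zeta2yp^2=yu,\\
vy&=yz^2-2yz(z-yx)+(1+\zeta)y^2p=-yv .
\end{align*}

Let $F$ be the left side of \eqref{eq:p4}, which is central. Modulo $p$ we have $u=z^2x^2$, $v=z(xy-yx)$ and $(xy-yx)^2=z^2-4x^2y^2$, so $F\in pT$. Modulo the left ideal $Tx$ we have $F\equiv u^2\equiv-\frac14p^4$, so $F\neq0$. Write $F=p^jF'$ with $j\geq1$ and $F'\notin pT$. From $zF=Fz$ we get $\zeta^{-j}zF'=F'z$. Since $z$ is central and regular in $T/pT$, it follows that $4\mid j$. As $F$ and $p^4$ both have degree $12$ in $x,y$, we conclude that $j=4$ and $F'=-\frac14$.
\end{proof}

Now fix $n\geq1$ and let $T_n=T/(y^2-x^{4n})$, the algebra displayed in Theorem~\ref{thm:A}. Write $T_n=T^+\oplus T^-$ according to the parity of the length of a word. We also grade $T_n$ by $\deg x=1$ and $\deg y=2n$, so that $u,v,w$ have degrees $4n+4$, $4n+2$, $4$. These three elements are central in $T^+$, and we let $k[u,v,w]$ act on $T^\pm$ from the right. By \eqref{eq:p4}, we have $p^4=-4f$ in $T_n$, where
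\[
f=(u-2w^{n+1})^2-v^2w-4w^{2n+2}
\]
is the equation of a singularity $D$ of type $D_{2n+3}$. Put
\[
A=T^+\otimes_{k[u,v,w]}R,\qquad P=pT^-\otimes_{k[u,v,w]}R .
\]

\begin{proposition}\label{prop:exceptional}
\begin{enumerate}
\item The ring $A/P$ is the $A_{2n}$ singularity $\cO_{\Dt}$, where $\Dt\to D$ is the degree $4$ cyclic cover which is \'etale away from the closed point.
\item Both $A$ and $P$ are free $R$-modules of rank $16$.
\item The ring $A$ is a maximal order in a central division algebra of degree $4$. It is Azumaya away from $D$ and has ramification cover $\Dt$.
\item The right ideal $P$ is not principal, and $A$ cannot be generated by two elements as an $R$-algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The ring $\bar T=T_n/pT_n$ is free over $k[x^2,z]$ with basis $1,xy,x,y$. Writing $a=xy$, $b=yx$, $c=x^2$, we find
\[
\bar T^+=k[a,b,c]/(ab-c^{2n+1}),
\]
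and $\bar T^-$ is a Cohen--Macaulay $\bar T^+$-module of rank one. The automorphism
\[
\sigma\colon(a,b,c)\mapsto(\zeta b,\zeta a,-c)
\]
has order $4$, and $\sigma^2$ fixes only the origin of $\Spec\bar T^+$. The eigenvalues of $\sigma$ on $a+b$, $a-b$, $c$ are $\zeta,-\zeta,-1$. The invariant ring is therefore generated by
\begin{gather*}
c(a+b)^2=u,\qquad a^2-b^2=v,\qquad c^2=w,\qquad c(a-b)^2=u-4w^{n+1},\\
(a\pm b)^4=v^2\pm4w^nc(a\pm b)^2 .
\end{gather*}
So it equals $k[u,v,w]/(f)$, and (1) follows on completing.

(2) As $y^2-x^{4n}$ is regular on $T/pT$, the element $p$ is regular on $T_n$. Hence $T_n/fT_n=T_n/p^4T_n$ has a filtration by right ideals with four factors, each isomorphic to $\bar T$ up to a change of parity. Both $\bar T^\pm$ are Cohen--Macaulay of rank $4$ over $k[u,v,w]/(f)$, so both $T^\pm/fT^\pm$ are Cohen--Macaulay of rank $16$. Since $f$ is regular, the graded $k[u,v,w]$-modules $T^\pm$ are finite of depth $3$, and so free of rank $16$.

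(3) Localise at $(f)$. Then $w=x^4$ is a unit, so $P_{(f)}$ is generated on either side by $\pi=px$, and $\pi^4$ is a unit multiple of $f$. The quotient $A_{(f)}/(\pi)$ is the function field of $\Dt$, on which conjugation by $\pi$ induces $\sigma$. Every non-zero element of $A_{(f)}$ is thus a unit times some $\pi^j$, and $A$ is a domain. A central element has $4\mid j$ and has $\sigma$-invariant residue. So the centre $Z$ of $A_{(f)}$ satisfies $Z=R_{(f)}+fZ$, whence $Z=R_{(f)}$. This shows that $A_{(f)}$ is a maximal order in a central division algebra of degree $4$, with ramification cover $\Dt$.

To exclude further ramification we compute the discriminant of the reduced trace form. Since $A_{(f)}$ is standard of index $4$ and degree $4$, the discriminant is divisible by $f^{12}$. Record parity by a variable $\epsilon$ with $\epsilon^2=1$. Then $T_n$ has Hilbert series
\[
\frac{1-q^{4n}}{(1-\epsilon q)(1-\epsilon q^{2n})(1-q^{2n+1})(1-\epsilon q^{2n+2})}.
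\]
Multiply by $(1-q^4)(1-q^{4n+2})(1-q^{4n+4})$ and take the even part. We see that a homogeneous basis of $T^+$ over $k[u,v,w]$ has generating function
\[
(1+q^2)(1+q^{2n+1})(1+q^{2n+1}+q^{2n+3}+q^{4n+2}).
\]
The average degree of a basis element is $3n+3$. The discriminant therefore has degree $32(3n+3)=12\deg f$, and is a non-zero scalar times $f^{12}$. Hence $A[f^{-1}]$ is Azumaya and $A$ is maximal.

(4) The relations of $T_n$ lie in $(x,y)^2$, so $x,y$ minimally generate the right $T^+$-module $T^-\simeq pT^-$. Also $u,v,w\in(a,b,c)^2$, so $(A/P)\otimes_Rk$ is a commutative local ring of embedding dimension three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:exceptional} realises the exceptional cover with one generator of its Galois group. The opposite ring, whose presentation has $-\zeta$ in place of $\zeta$, realises the other. The remaining data are realised by the algebras \eqref{eq:symbol} of \cite[Sections~5 and~6]{CI26}, which are free of rank $\ell^2$; there too the choice of $\zeta$ accounts for the generator. A central simple algebra of degree $\ell$ with a ramification index equal to $\ell$ is a division algebra. Terminality follows from Lemma~\ref{lem:terminal}.
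\end{proof}

\section{Cohen--Macaulay orders on singular 3-folds}\label{sec:plt}

In this section, we prove Theorem~\ref{thm:B}. We split $Q$ on a compound Du Val cover, find a Galois invariant modifying module there, and take invariants. Equivariant modifying modules are used by Hirano \cite{Hirano} to descend along covers which are \'etale in codimension one. In our situation the cover is ramified and the descent is twisted by $Q$.

We keep the hypotheses of the theorem and write $K$ for the function field of $X$.

\begin{lemma}\label{lem:cdv}
There is a normal finite cover $\Spec S\to X$ with abelian Galois group $\Gamma$, and an element $t\in S$, with the following properties.
\begin{enumerate}
\item The ramification index of the cover is $e_D$ along each $D\neq H$, and is a multiple of $e_H$ along $H$.
\item The reduced preimage of $H$ is $\Spec S/tS$, and it is regular or Kleinian.
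\item There is a projective crepant resolution $Y\to\Spec S$ whose fibre over $t=0$ is the minimal resolution of $\Spec S/tS$.
\item The fraction field of $S$ splits $Q$.
\end{enumerate}
If $K_X+\Delta$ is Cartier, then $\Gamma$ can be taken cyclic. If $H$ is Cartier, then $\Gamma/I$ can be taken cyclic, where $I$ is the inertia group of $H$.
\end{lemma}

\begin{proof}
Write $r(K_X+\Delta)=\dv\varphi$ and $mH=\dv g$ with $r,m\geq1$ minimal. Put $t_j=g^{1/mj}$ and let $S_j$ be the integral closure of $\cO_X$ in $K(\varphi^{1/r},t_j)$. We show that $S=S_j$ and $t=t_j$ work when $j$ is sufficiently divisible. The ramification indices are $e_D$ along $D\ne H$ and $j$ along $H$. This gives (1), and the last two assertions follow from the cases $r=1$ and $m=1$.

Let $H_1=\dv t_1$ on $X_1=\Spec S_1$. The pullback of $K_X+\Delta$ is $K_{X_1}+H_1$, and it is principal. The pair $(X_1,H_1)$ is plt by \cite[Proposition~5.20]{KM}. By \cite[Proposition~5.51]{KM} and adjunction, $H_1$ is normal and log terminal with Cartier canonical divisor, so it is regular or Kleinian. The local ring $S_1[t_j]$ has the same normal special fibre, so it is normal and equals $S_j$. This proves (2). A one-parameter deformation of a Kleinian singularity has a projective simultaneous minimal resolution after extracting a root of the parameter (Brieskorn and Grothendieck; see \cite{Slodowy}). This gives (3), which persists under extraction of further roots.

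Let $\alpha$ be the Brauer class of $Q$ pulled back to $Y$. By (1), it can ramify only along exceptional divisors. The fibres of $Y\to\Spec S$ have dimension at most one, so such a divisor lies over a height two prime $\fq$, and $t\notin\fq$. The strict henselisation of $S_\fq$ is the quotient of a regular ring by a finite group $G\subset SL_2$. The Brauer group of its punctured spectrum is the Schur multiplier of $G$, which is zero. So the residues of $\alpha$ over $\fq$ are killed by a finite extension of the residue field $\kappa(\fq)$. Now $\kappa(\fq)$ is finite over $k((t))$, whose algebraic closure is generated by the roots of $t$. After increasing $j$, the class $\alpha$ is therefore unramified on $Y$, and lies in $\Br Y$ by purity. Finally $\Br Y=0$, since $Y$ is regular and proper over the strictly henselian ring $S$ with closed fibre of dimension at most one \cite[Section~1]{CTOP}.
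\end{proof}

The next proposition is a form of Iyama and Wemyss's description of modifying modules by the affine Tits cone \cite{IWtits}. We need a statement which is visibly invariant under automorphisms and allows non-isolated singularities, so we include a proof. The open orbit argument in it is that of \cite{DK}.

\begin{proposition}\label{prop:generic}
Let $S$ be as in Lemma~\ref{lem:cdv}. Every non-zero reflexive $S$-module has the same class in $\cG(S)$ as a modifying module, and the latter is unique up to isomorphism.
\end{proposition}

\begin{proof}
Let $\nu$ be the number of curves in the closed fibre of $Y$. By \cite[Section~3]{VdB} and \cite{IWsing}, there is a reflexive module $M$ such that $\Lambda=\End_SM$ is Cohen--Macaulay, has $\nu+1$ simple modules, and satisfies $\operatorname{gl.dim}\Lambda_\fq=\dim S_\fq$ for all $\fq$. The functor $\Hom_S(M,-)$ is an equivalence on reflexive modules and commutes with localisation, so we may work over $\Lambda$. By the Auslander--Buchsbaum formula, a $\Lambda$-module is reflexive if and only if it has projective dimension at most one and is projective at all non-maximal primes.

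The ring $\Pi=\Lambda/t\Lambda$ is reflexive over $S/tS$, so it is the endomorphism ring of the reflexive hull of $M/tM$. As $\Pi$ has $\nu+1$ simples, all $\nu+1$ indecomposable reflexive $S/tS$-modules occur in this hull. Thus $\Pi$ is Morita equivalent to a completed preprojective algebra of extended Dynkin type, or to $S/tS$ if $\nu=0$. In particular, a simple $\Lambda$-module has a finite resolution by projective $\Pi$-modules, so its class in $K_0(\Lambda)$ is zero. Hence
\[
\cG(S)=\cG(\Lambda)=K_0(\Lambda)=K_0(\Pi).
\]

Let $d\colon P_1\to P_0$ be an injection of projective $\Lambda$-modules with cokernel $N$. Then
\begin{equation}\label{eq:ext}
\Ext^1_\Lambda(N,N)=\Hom(P_1,P_0)\big/\big(d\circ\End P_1+\End P_0\circ d\big).
\end{equation}
Let $\fm$ be the maximal ideal of $S$. If \eqref{eq:ext} vanishes, then modulo any $\fm^j$ the orbit of $d$ under $\Aut P_0\times\Aut P_1$ is open and dense in $\Hom(P_1,P_0)$.

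Suppose that $N$ is modifying. In the exact sequence
\[
0\to\End N\to\Hom(P_0,N)\to\Hom(P_1,N)\to\Ext^1(N,N)\to0,
\]
the first term has depth three, the next two have depth at least two, and the last has finite length. So the last term vanishes. Two modifying modules with the same class can be presented using the same $P_0$ and $P_1$, after adding identity maps. Their dense orbits meet, so they are isomorphic modulo every $\fm^j$. By the Artin--Rees lemma they are isomorphic \cite{Guralnick}. This proves uniqueness.

For existence, let $N_0$ be non-zero and reflexive. We use the following facts from \cite[Section~6]{IR} and \cite{BIRS}; see also \cite[Theorem~3.4]{KiM}. For each element of the affine Weyl group there is a tilting ideal of $\Pi$, of projective dimension at most one and with endomorphism ring $\Pi$. The classes of its indecomposable summands form a basis of $K_0(\Pi)$ spanning the corresponding closed Weyl chamber. These chambers cover the half space of classes of positive rank. Therefore $[N_0]$ is the class of a $\Pi$-module $J$ of projective dimension at most one such that $\Ext^1_\Pi(J,J)=0$ and $\End_\Pi J$ is Cohen--Macaulay. When $\nu=0$, a projective $J$ will do.

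Choose $d_0,d\colon P_1\to P_0$ such that $d_0$ is injective with cokernel $N_0$, while $d$ modulo $t$ is injective with cokernel $J$. Then $d$ is injective and $t$ is regular on $N=\coker d$. By \eqref{eq:ext} and Nakayama's lemma, $\Ext^1_\Lambda(N,N)=0$. It follows that $\End N/t\End N=\End J$, so $\End N$ is Cohen--Macaulay.

It remains to see that $N$ is reflexive. Write $d^*=\Hom_\Lambda(d,\Lambda)$. As the orbit of $d$ is dense, semicontinuity gives
\[
\operatorname{length}\big(\coker d^*\otimes_SS/\fm^j\big)\leq\operatorname{length}\coker d_0^*<\infty\qquad\text{for all }j.
\]
Hence $\Ext^1_\Lambda(N,\Lambda)=\coker d^*$ has finite length, and $N$ is projective at all non-maximal primes.
\end{proof}

Apply Lemma~\ref{lem:cover} to any maximal order $C$ in $Q$. By Lemma~\ref{lem:cdv}(4), $\Ct$ is a maximal order in a matrix algebra, so it is the endomorphism ring of a reflexive $S$-module. Proposition~\ref{prop:generic} therefore holds for $\Ct$-modules as well.

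\begin{lemma}\label{lem:descend}
Let $F$ be an equivariant modifying $\Ct$-module which is indecomposable as an equivariant module, and let $\Sigma=\End_{\Ct}F$. Then $B=\Sigma^\Gamma$ is a Cohen--Macaulay maximal order in an algebra Brauer equivalent to $Q$.
\end{lemma}

\begin{proof}
By Galois descent $B\otimes K=\End_Q(F^\Gamma\otimes K)$. The order $B$ is Cohen--Macaulay because it is a direct summand of $\Sigma$. We check maximality along each prime divisor $D$.

Let $O$ be the completed strict henselisation of $\cO_{X,D}$, with uniformiser $\pi$, and let $e$ be the ramification index of $S$ along $D$. As $\Sigma$ is Azumaya in codimension one, linearising the inertia action as in Lemma~\ref{lem:surface} gives
\[
B\otimes O\simeq\big(O[\pi^{1/e}]\otimes\End V\big)^{\mu_e}
\]
for some representation $V$ of $\mu_e$. This is a hereditary order with at most $e$ simple modules, and any larger order has fewer. If $D\neq H$, then a maximal order containing $B_D$ has exactly $e_D=e$ simple modules over $O$. So it equals $B_D$.

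For $D=H$, we must show that the hereditary order $B_H$ has simple top. Consider the quotient $\bar B=(\Sigma/t\Sigma)^\Gamma$ of $B$. The ring $S$ is regular at the non-maximal primes containing $t$, so the reflexive $S/tS$-order $\Sigma/t\Sigma$ is Azumaya in codimension one. Being a corner ring of $(\Sigma/t\Sigma)*\Gamma$, the $\cO_H$-algebra $\bar B$ is reflexive, generically semisimple and hereditary in codimension one. Its generic fibre is the top of $B_H$. A hereditary order contains all central idempotents of its generic fibre \cite[Theorem~40.7]{Reiner}, so by reflexivity $\bar B$ does too. But $B$ is local since $F$ is indecomposable, so $\bar B$ has no non-trivial idempotents. Hence the top of $B_H$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $Q$ is a division algebra. Twisting by $\gamma\in\Gamma$ acts on $\cG(\Ct)$, fixes $[\Ct]$ and preserves modifying modules. Let $N$ be the modifying module with $[N]=[\Ct]$. By uniqueness, $N^\gamma\simeq N$ for all $\gamma$. So the equivariant module $\bigoplus_\gamma N^\gamma$ is modifying. Lemma~\ref{lem:descend}, applied to an indecomposable equivariant summand, proves the first assertion.

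Now assume (1) or (2). Let $N_1$ be an indecomposable summand of $N$ and $\Gamma_1$ the stabiliser of its isomorphism class. It suffices to make $N_1$ equivariant for $\Gamma_1$. Indeed, the induced $\Gamma$-equivariant module $F$ is then the sum of the distinct twists of $N_1$, so it is a summand of $N$. Since $N$ has the same rank as $\Ct$, this forces $F^\Gamma\otimes K\simeq Q$. Then $F$ is indecomposable as an equivariant module, and Lemma~\ref{lem:descend} gives an order in $Q$.

The semilinear automorphisms of $N_1$ over $\Gamma_1$ form an extension of $\Gamma_1$ by $\Aut N_1=k^\times\times(1+\rad\End N_1)$. The second factor has a complete filtration with $k$-vector spaces as factors, so we need only split the resulting central extension $\hat\Gamma_1$ of $\Gamma_1$ by $k^\times$. As $k^\times$ is divisible, it is enough to show that $\hat\Gamma_1$ is abelian. In case (1), this holds because $\Gamma_1$ is cyclic.

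In case (2), the group $I$ acts trivially on $\Ct/t\Ct$, since $C$ is Azumaya at the generic point of $H$. A semilinear automorphism over $I\cap\Gamma_1$ therefore induces a linear automorphism of $N_1/tN_1$. The reflexive ring $\End N_1/t\End N_1$ equals $\End(N_1/tN_1)$, so the latter is local with residue field $k$. Taking residues defines a homomorphism from the preimage of $I\cap\Gamma_1$ in $\hat\Gamma_1$ to $k^\times$. It is invariant under conjugation and is the identity on $k^\times$, so this preimage is central. The quotient of $\hat\Gamma_1$ by it is cyclic, so $\hat\Gamma_1$ is abelian.
\end{proof}

Every terminal 3-fold singularity has a Kleinian member of $|-K_X|$ \cite[Section~6]{Reid}. Theorem~\ref{thm:B}(1) and Lemma~\ref{lem:terminal} give the following.

\begin{corollary}\label{cor:terminal}
Let $X$ be a terminal 3-fold germ and let $D\in|-K_X|$ be Kleinian. Every central simple $K$-algebra which is unramified away from $D$ contains a Cohen--Macaulay terminal maximal order.
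\end{corollary}

\begin{remark}
By inversion of adjunction, Theorem~\ref{thm:B}(2) applies on a smooth germ whenever the log variety of $Q$ has a klt hyperplane section. This includes ramification of index two on the cone over a smooth cubic, as in \cite[Section~7]{CI26}. Toric ramification data on a smooth germ satisfy the general hypothesis of the theorem, with $H$ a coordinate plane.
\end{remark}

\section{Uniqueness results for Kleinian ramification data}\label{sec:unique}

In this section, we prove Theorem~\ref{thm:C}. We show that a modifying module is determined by its restriction to a hyperplane, and then list the possible restrictions using complex reflection groups.

We return to $R=k[[u,v,w]]$ and fix a Kleinian datum of index $\ell$, with $D$ given by $f=0$. By purity and the vanishing of $\Br R$, the datum determines the division algebra $Q$. So $Q$ contains the order $A$ of Theorem~\ref{thm:A}. By Proposition~\ref{prop:exceptional} and \cite[Sections~5 and~6]{CI26}, $A$ is free of rank $\ell^2$ and has an ideal $P$ with
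\[
A/P=\cO_{\Dt},\qquad P^\ell\subset fA .
\]
In particular, $A$ is local.

Let $h$ be a general linear form. The curve $f=h=0$ is a node in type $A$, and an ordinary cusp in types $D$ and $E$.

\begin{lemma}\label{lem:local}
Reflexive $A$-modules are projective at all non-maximal primes of $R$. The $R/hR$-order $A/hA$ is standard of index $\ell$ along each branch of $f=h=0$, and is Azumaya away from this curve.
\end{lemma}

\begin{proof}
As $A[f^{-1}]$ is Azumaya, it suffices to consider a height two prime $\fp$ containing $f$. Since $D$ is normal, the completed strict henselisation of $R_\fp$ has the form $O=\kappa[[f,g]]$, and we can take $g=h$ if $h\in\fp$. Apply Lemma~\ref{lem:surface} to $A\otimes O$ and the cover $O[f^{1/\ell}]$. We get a representation $V$ of $\mu_\ell$ of dimension $\ell$. It contains $\ell$ distinct characters, because $A\otimes O$ is standard of index $\ell$ at $(f)$. Hence $A\otimes O\simeq U_\ell(O,f)$. Every irreducible $W$ is a summand of $V$, so every reflexive module is projective.
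\end{proof}

\begin{lemma}\label{lem:rank}
The rank gives an isomorphism $\cG(A)\otimes\bQ\simeq\bQ$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, every $A$-module has a class in $\cG(A)\otimes\bQ$. We must show that torsion modules have class zero. For any non-zero prime $\fp\subset R$, tensoring a finite free resolution of $R/\fp$ with $A$ shows that $[A/\fp A]=0$.

The class of a module with one-dimensional support is determined by its composition factors at height two primes $\fp$. If $f\notin\fp$, then $A_\fp$ has a single simple module, and its contribution vanishes because $[A/\fp A]=0$. If $f\in\fp$, then a simple $A_\fp$-module is the function field of a curve on $\Dt$. The class group of $\Dt$ is finite, so some $g\in\cO_{\Dt}$ vanishes on this curve alone. Since $[\cO_{\Dt}/(g)]=0$, this contribution vanishes too.

Finally, if $\fp$ has height one, then the maximal order $A_\fp$ has a single simple module, and we use $[A/\fp A]=0$ once more.
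\end{proof}

For a reflexive $R$-module $M$, let $\bar M$ be the reflexive hull of $M/hM$ over $R/hR$, and let $\delta(M)$ be the length of the cokernel of the inclusion $M/hM\to\bar M$. Then $\delta(M)=0$ if and only if $M$ is Cohen--Macaulay. For reflexive $A$-modules $E,F$, put $\delta(E,F)=\delta(\Hom_A(E,F))$. Lemma~\ref{lem:local} shows that
\begin{equation}\label{eq:hom}
\overline{\Hom_A(E,F)}=\Hom_{A/hA}(\bar E,\bar F),
\end{equation}
since both sides are reflexive and they agree away from the closed point.

The next result plays the role of the freeness theorems for modifying modules of Auslander and Goldman \cite[Theorem~4.4]{AG} and Dao \cite{Dao}. Like Dao's, it rests on a pairing which vanishes for Grothendieck group reasons.

\begin{proposition}\label{prop:rigid}
Let $E_1,E_2$ be reflexive $A$-modules with $\bar E_1\simeq\bar E_2$. Then
\[
\delta(E_1,E_2)+\delta(E_2,E_1)=\delta(E_1,E_1)+\delta(E_2,E_2).
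\]
If both modules are modifying, then $E_1\simeq E_2$.
\end{proposition}

\begin{proof}
Let $F^\bullet$ be a complex as in \eqref{eq:complex}, let $E$ be reflexive, and put $M^\bullet=\Hom_A(E,F^\bullet)$. The homology of $M^\bullet$ has finite length and $h$ is regular on its terms, so $M^\bullet/hM^\bullet$ has Euler characteristic zero. Comparing this complex with $\bar M^\bullet$ and using \eqref{eq:hom}, we obtain
\[
\delta(E,F')-\delta(E,F)+\delta(E,F'')=\chi\big(\Hom_{A/hA}(\bar E,\bar F^\bullet)\big).
\]
The right side depends on $E$ only through $\bar E$. Consequently
\[
F\mapsto\delta(E_1,F)-\delta(E_2,F)
\]
defines a homomorphism $\cG(A)\to\bZ$. By Lemma~\ref{lem:rank}, it takes the same value on $E_1$ and $E_2$. This is the stated identity.

If both modules are modifying, then $\delta(E_1,E_2)=\delta(E_2,E_1)=0$. So an isomorphism $\bar E_1\to\bar E_2$ and its inverse lift to maps between $E_1$ and $E_2$. Both composites are the identity modulo $h$, so they are automorphisms.
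\end{proof}

\begin{proposition}\label{prop:list}
For a non-exceptional datum, $A$ is the only indecomposable modifying $A$-module. For an exceptional datum there are exactly two, namely $A$ and $P$.
\end{proposition}

\begin{proof}
We can write $R/hR=k[[x,y]]^\Gamma$ for a reflection group $\Gamma$ whose quotient map is branched exactly along $f=0$, with index $\ell$. For a node, take $\Gamma=\mu_\ell\times\mu_\ell$. In types $D$ and $E$ we have $\ell\leq4$ (see the table in \cite[Section~6]{CI26}). For the cusp we may then take
\[
\Gamma=\langle s_1,s_2\mid s_1s_2s_1=s_2s_1s_2,\ s_1^\ell=1\rangle,
\]
which is $S_3$ or one of the Shephard--Todd groups $G_4$, $G_8$ \cite[Chapter~6]{LT}. Their irreducible representations have the following dimensions.
\[
\begin{array}{c|c|c|l}
\ell&\Gamma&|\Gamma|&\text{dimensions}\\ \hline
2&S_3&6&1,1,2\\
3&G_4&24&1,1,1,2,2,2,3\\
4&G_8&96&1,1,1,1,2,2,2,2,2,2,3,3,3,3,4,4
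\end{array}
\]
Every projective representation of these three groups lifts to a linear one: rescale a lift of $s_1$ to satisfy the second relation, and then a lift of $s_2$ to satisfy the first.

By Lemma~\ref{lem:local}, we may apply Lemma~\ref{lem:surface} to $A/hA$, with $\dim V=\ell$. Let $E$ be an indecomposable modifying $A$-module. Then $\End\bar E=\End E/h\End E$ is local, so $\bar E\simeq E_W$ with $W$ irreducible. Likewise $V$ is irreducible, as $A/hA$ is local. Since $Q$ is a division algebra, $\ell^2$ divides the $R$-rank of $E$, which is $\ell\dim W$. Thus $\ell$ divides $\dim W$.

For a node we have $(\dim V)^2=|\Gamma|$, so $V$ is the only irreducible representation with its cocycle. For a cusp, the table leaves one choice of $W$ when $\ell\leq3$ and two when $\ell=4$. By Proposition~\ref{prop:rigid}, there is at most one $E$ in the non-exceptional case, and there are at most two in the exceptional case. Now $A$ and $P$ are reflexive with endomorphism ring $A$, so they are indecomposable and modifying. In the exceptional case they are non-isomorphic by Proposition~\ref{prop:exceptional}(4).
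\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A Cohen--Macaulay maximal order in $M_s(Q)$ is $\End_AE$ for a modifying module $E$ spanning $Q^s$, and isomorphic modules give conjugate orders. Summands of $E$ are again modifying, so Proposition~\ref{prop:list} proves (1).

In the exceptional case, it shows that the order is conjugate to
\[
B_i=\End_A(A^{\oplus (s-i)}\oplus P^{\oplus i})
\]
for some $0\leq i\leq s$. The ideals $P^2$ and $p^2A$ agree after inverting either $w$ or $f$, so $p^2A$ is the reflexive hull of $P^2$. Hence $\Hom_A(P,A)=p^{-2}P$. By Proposition~\ref{prop:exceptional}(2), every $B_i$ is therefore free over $R$. Replacing $E$ by the reflexive hull of $EP$ preserves the endomorphism ring and interchanges the isomorphism classes of $A$ and $P$. So $B_i$ is conjugate to $B_{s-i}$. There are no further coincidences, because the top of $B_i$ is $M_{s-i}(k)\times M_i(k)$. This proves (2), and the case $s=1$ gives uniqueness in $Q$.
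\end{proof}

\begin{corollary}
No deformed symbol \eqref{eq:symbol} with $\ell=4$ is a maximal order with exceptional ramification.
\end{corollary}

\begin{proof}
Such an algebra is free over $R$ \cite[Section~5]{CI26}, so it would be isomorphic to $A$. This contradicts Proposition~\ref{prop:exceptional}(4).
\end{proof}

\begin{remark}\label{rem:field}
The orders $A$ of Theorem~\ref{thm:A} are defined over any field $k_0$ of characteristic zero containing $\mu_\ell$. For the division algebra $Q$ generated by $A$, the lists in Theorem~\ref{thm:C} remain valid over $k_0$. Indeed, put $M=A$ in the non-exceptional case and $M=A\oplus P$ otherwise. A module $E$ is a summand of a sum of copies of $M$ if and only if $\Hom(M,E)\otimes\Hom(E,M)\to\End E$ is surjective. This can be checked after the faithfully flat extension $k_0[[u,v,w]]\to\bar k_0[[u,v,w]]$.
\end{remark}

\end{document}
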